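\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Cee}{{\mathbb C}}
\newcommand{\Kee}{{\mathbb K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fvect}{{\mathfrak{vect}}}
\newcommand{\fsvect}{{\mathfrak{svect}}}
\newcommand{\fcvect}{{\mathfrak{cvect}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\newcommand{\ssec}[1]{\subsection*{#1}}
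\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Generating functions for simple Lie superalgebras]
{Generating functions for arbitrary simple Lie superalgebras of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the infinite-dimensional simple Lie
superalgebras of vector fields without assuming a grading or a topology.
Each of them is a form of a member of the ten series, or of one of the
five exceptions, over a differentiably simple commutative algebra $B$.
Its elements are given by finitely many generating functions running over
$B$, and we prove a converse. It is also the smallest ideal in the algebra
of structure-preserving vector fields on an affine superspace over $B$.
For $\fcvect(0|3)_*$, $E(4,4)$ and $E(5,10)$ we list all the forms and
write down their brackets.
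\end{abstract}

\maketitle


\section*{Introduction}

By \'E.~Cartan's theorem, a complete simple infinite-dimensional Lie
algebra of formal vector fields belongs to one of the series $\fvect$,
$\fsvect$, $\fh$, $\fk$. In the super case there are ten series and five
exceptions. The exceptions are due to Shchepochkina \cite{Sh}, and Kac
\cite{K} classified the linearly compact simple algebras; see also
\cite{ChK}, \cite{CK} and, for the graded version, \cite{LSh}.
Shchepochkina and Post \cite{ShP} sought to present such algebras by
generating functions, as one does for Hamiltonian and contact fields. They
did so for the exception $\fcvect(0|3)_*$, whose completion is also called
$E(3,6)$.

These classifications assume completeness or a Weisfeiler grading. A simple
algebra of polynomial, holomorphic or formal vector fields need have
neither. For Lie algebras, examples built from differentiably simple rings
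were studied by Jordan \cite{J} and Skryabin \cite{Sk1}, \cite{Sk2}.
Razmyslov \cite{R1}, \cite{R2} recovered the functions on a smooth affine
variety from its vector fields by means of a multilinear polynomial.
Subalgebras of vector fields on curves are described in \cite{BI}. For
superalgebras, the classifications of this kind that we know of concern one
even indeterminate. They assume a conformal structure \cite{FK}, or a
Virasoro subalgebra with bounded weight multiplicities \cite{CLY}.

We consider an arbitrary infinite-dimensional simple Lie superalgebra $L$
of vector fields. Abstractly, this means that $L$ has a proper subalgebra
of finite codimension. Such an $L$ is dense in a simple linearly compact
algebra $S$. The main result, Theorem 4.4, says that
\[
 L=\delta_1(B)+\dots+\delta_p(B).
\]
Here the $\delta_i$ are differential operators, and $B$ is a uniquely
determined algebra of functions of the even indeterminates that has no
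nontrivial $L_\ev$-stable ideals. Conversely, every perfect dense
subalgebra of this shape is simple. Theorem 5.3 recovers the odd
coordinates: $L$ is the smallest ideal in the algebra of all elements of
$S$ that preserve a certain $L$-simple superalgebra of functions.
Theorem 6.2 makes the answer explicit for three exceptions. For instance,
the simple algebras of type $\fcvect(0|3)_*$ come from rank two bundles
with anticanonical determinant on three-dimensional affine bases. We do not
compile such lists for the other types, and we do not decide when two forms
are abstractly isomorphic.

The difficulty is to produce functions out of brackets. Razmyslov's
technique of alternating sets and traces, combined with invariant theory,
does this for the vector fields that $L_\ev$ induces on the underlying even
space (\S1). In the super case this is only a first step. The algebra
$L_\ev$ is not simple, its action on the even space has a large kernel, and
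$L$ is not a module over functions. We cross the kernel in \S2 by a locality
argument modelled on the theory of formal distributions. In \S3 we show that
every dense subalgebra of $S$, simple or not, contains the image of a
differential operator. The structure theorems follow in \S\S4--6.

All spaces and algebras are complex.

\section*{\S 0. Background}

\ssec{0.1} Subspaces, subalgebras and ideals of a superalgebra respect
parity, and elements and maps are homogeneous. We put
\[
 \cO=\Cee[[x_1,\dots,x_m]],\qquad \cA=\cO\otimes\Lambda(\xi_1,\dots,\xi_n).
\]
Subalgebras of $\cO$ and $\cA$ contain $1$. We write $\bar f\in\cO$ for the
class of $f\in\cA$ modulo the ideal $(\xi)$.

Let $W=\fvect(m|n)$ be the algebra of formal vector fields. It is a free
$\cO$-module of finite rank, and its bracket is a bidifferential operator.
The adjoint action of an element $u$ of an enveloping algebra is written
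$v\mapsto uv$. An even field $y$ preserves $(\xi)$ and induces a field
$\pi(y)\in\fvect(m)$. We set $\pi=0$ on odd fields.

A subalgebra of finite codimension that contains no nonzero ideal is the
isotropy subalgebra of a transitive realization by formal vector fields,
see \cite{K}. Conversely, let $L\subset W$ be simple and
infinite-dimensional. If all its elements vanished at the origin, $L$ would
act on the finite-dimensional spaces of jets, necessarily by zero. So the
isotropy subalgebra of $L$ is proper and of finite codimension.

\begin{stat}{0.2. Lemma}
An infinite-dimensional simple Lie superalgebra $L$ with a proper
subalgebra of finite codimension is dense in a simple linearly compact Lie
superalgebra.
\end{stat}

\begin{proof}
Realize $L$ by means of a maximal subalgebra of finite codimension. Let $S$
be the closure of $L$ and $S_0$ its isotropy subalgebra. If $I$ is a nonzero
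closed ideal, then $I+S_0=S$ by maximality, so $S/I$ is a quotient of $S_0$.
The algebra $S_0$ has a basis of neighborhoods consisting of ideals. Hence,
if $I\ne S$, then $S$ has a nonzero finite-dimensional continuous quotient.
The dense subalgebra $L$ maps onto it, which is impossible.
\end{proof}

\ssec{0.3} By \cite{K}, an infinite-dimensional simple linearly compact Lie
superalgebra $S$ belongs to one of the series $W$, $S$, $H$, $K$, $HO$,
$SHO$, $KO$, $SKO$, $SHO^\sim$, $SKO^\sim$, or is one of $E(1,6)$,
$E(3,6)$, $E(3,8)$, $E(4,4)$, $E(5,10)$. Take its standard realization in
$\fvect(m|n)$, see \cite{K}, \cite{ChK}. Then $\pi(S)$ is $\fh(m)$ for the
series $H$, is $\fk(m)$ for the series $K$, and is $\fvect(1)$ if $m=1$. In
all other cases it contains $\fsvect(m)$ in suitable coordinates. Thus
\[
 \text{$\pi(S)$ is an infinite-dimensional primitive Lie algebra.}
\]
This is the only property of the list used in \S\S1--5. By Cartan's theorem,
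the derived algebra $\fg$ of $\pi(S)$ is one of the four simple algebras,
and it lies in every nonzero closed ideal of $\pi(S)$.

Let $S_0$ be the isotropy subalgebra and $\fp$ its even part, a maximal
subalgebra of $S_\ev$. A proper open subalgebra cannot contain $S_\ev$,
since $S$ would then embed in some $\fvect(0|n')$. So we may enlarge the odd
part of $S_0$, without changing $\fp$ or $\pi$, and assume that $S_0$ is
maximal. We fix this realization $S\subset W$.

Until \S4, $L$ is {\it any} dense subalgebra of $S$. Every nonzero ideal of
$L$ is dense too. The algebra $\bar L=\pi([L_\ev,L_\ev])$ is dense in $\fg$.

\ssec{0.4. Equivariant modules} Let a Lie algebra $\fa$ act by derivations
on a commutative algebra $R$. We call $R$ {\it $\fa$-simple} if $0$ and $R$
are its only stable ideals. An {\it equivariant module} is a finitely
generated $R$-module with a compatible action of $\fa$. Its Fitting ideals
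are stable. So if $R$ is $\fa$-simple, equivariant modules are projective,
and kernels and images of equivariant maps are direct summands.

This applies to $\cO$ whenever $\fa$ is transitive. In particular, {\it a
stable subspace of an equivariant $\cO$-module whose elements vanish at the
origin is zero}.

For $\fa=S_\ev$ and continuous actions, taking the fiber at the origin is an
equivalence with finite-dimensional continuous $\fp$-modules. Its inverse is
coinduction. The PBW theorem identifies the module coinduced from $F$ with
$\cO\otimes F$, compatibly with maps and tensor products.

An $L_\ev$-stable subspace of $\cO$ that contains a nonconstant function
contains a coordinate system. Indeed, the elements $y\in S_\ev$ with
$(\pi(y)b)(0)=0$ for all $b$ in its closure form a proper subalgebra
containing $\fp$. Hence a stable subalgebra $B\ne\Cee$ is dense in $\cO$.

\ssec{0.5. Operators} Let $\rho:R\to\cO$ be a homomorphism of commutative
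algebras. A linear map $D:R\to W$ is an {\it operator of order} $\le d$ if
it is killed by any $d+1$ of the operations
$D\mapsto D(b\,\cdot)-\rho(b)D$. Such a $D$ vanishes on $(\ker\rho)^{d+1}$
and extends uniquely to localizations. If $D,D'$ are operators on $R,R'$ and
$u\in U(L)$, then $b\otimes b'\mapsto[uD(b),D'(b')]$ is an operator on
$R\otimes R'$.

For $R=\cO$ the operators are the sums $\sum v_\alpha\partial^\alpha$, and
we reserve the name {\it differential operator} for these and for their
matrix analogues. The ring $\cD$ of scalar differential operators is left
and right noetherian.

Let $\Kee$ be an algebraic closure of the fraction field of $\cO$, and
$W_\Kee=\Kee\otimes_\cO W$. The derivations $\partial_i$ extend to $\Kee$,
with $\Cee$ as field of constants.

\begin{stat}{0.6. Lemma}
For nonzero $v,w\in W_\Kee$ there is $u\in U(L)$ with $[uv,w]\ne0$.
\end{stat}

\begin{proof}
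Taylor expansion at the generic point maps $W_\Kee\otimes_\Cee\Kee$ to the
formal vector fields over $\Kee$. By the Wronskian criterion this is an
embedding of Lie superalgebras over $\Kee$.

The isotropy subalgebra of $L\otimes\Kee$ at this point is maximal. To see
this, choose a valuation ring $R$ of $\Kee$ that dominates $\cO$ and has
residue field $\Cee$. An intermediate subalgebra, intersected with
$L\otimes R$ and reduced, would give a subalgebra strictly between
$L\cap S_0$ and $L$.

Let $V\subset W_\Kee$ be a nonzero subalgebra normalized by $L$, and let $Z$
be the space of values of $V\otimes\Kee$ at the generic point. Since $L$ is
transitive, $Z\ne0$. The elements of $L\otimes\Kee$ with value in $Z$ form a
subalgebra, because
\[
 [y,y']=[y-z,y'-z']+[z,y']+[y,z']-[z,z'].
\]
Here we take $z,z'\in V\otimes\Kee$ with the same values as $y,y'$. By
maximality, $V\otimes\Kee$ is transitive.

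Now let $V$ be generated by $U(L)v$, and suppose that its centralizer $V'$
contains $w$. Then $V$ and $V'$ are both transitive. They commute, so both
are finite-dimensional. But $V'$ contains the kernel of the action of $L$ on
$V$, which is infinite-dimensional.
\end{proof}

\begin{stat}{0.7. Lemma}
A differential operator on $W$ that has finite rank on $L$ vanishes on $L$.
\end{stat}

\begin{proof}
The operators $W\to\cO$ of finite rank on $L$ form a finitely generated left
$\cD$-module. So their common kernel in $L$ has finite codimension. This
kernel is an ideal, hence it is dense.
\end{proof}

\section*{\S 1. A central polynomial}

\ssec{1.1} In this section $\fg=\prod_{i\ge-d}\fg_i$ is one of the four
simple Lie algebras with its standard grading. We regard $\fk(1)$ as
$\fvect(1)$ and $\fsvect(2)$ as $\fh(2)$. Thus $d=2$ for $\fk(2k+1)$ and
$d=1$ otherwise. Let $\fg_-$ and $\fg_+$ be the negative and positive parts.
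Let $\cT=\fvect(m)$ be the tangent module and $\cT'$ the equivariant module
with fiber $\fg_{-d}$.

We define irreducible $\fg_0$-modules $F_l$ and a functional
$\chi\in\fg_0^*$.
\begin{itemize}
\item For $\fvect$ and $\fk$, put $F_l=(\Lambda^m\fg_-)^{\otimes l}$, and
let $\chi$ be the trace on $\fg_-$.
\item For $\fsvect$ and $\fh$, put $F_l=S^l\fg_{-1}$ and $\chi(z)=(zv,v)$.
Here $v\in\fg_{-1}$ is a unit vector for a Hermitian product invariant under
a compact form of $\fg_0$.
\end{itemize}
Extend $\chi$ by zero to the other $\fg_i$. The equivariant module $M_l$
with fiber $F_l$ is cut out by a symmetrizer from a tensor power of $\cT$,
and also from a tensor power of $\cT'$.

We also fix a list of subspaces $E_1,E_2,\dots$:
\[
\begin{array}{ll}
\fvect:&\fg_{-1},\ \fg_0,\ Y,\quad\text{where }
   Y=\langle x_i\sum_jx_j\partial_j\rangle;\\
\fk:&\fg_{-2},\ \fg_{-1},\ \fg_0,\ Y,\ Z,\quad\text{where }\fg_1=Y\oplus Z;\\
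\fsvect,\ \fh:&\fg_{-1},\ \fg_0,\ Z=\fg_1 .
\end{array}
\]
In the contact case $Y\cong\fg_{-1}$ and $Z\cong S^3\fg_{-1}$ over
$[\fg_0,\fg_0]$. In all cases where $Z$ occurs, it is irreducible,
$\dim Z\ge\dim\fg_{-1}$, and $[\fg_{-1},Z]=[\fg_0,\fg_0]$.

A {\it $\chi$-form} is a multilinear function on $\fg$ that is a linear
combination of products $\chi(\ell_1)\cdots\chi(\ell_p)$ with Lie monomials
$\ell_i$. A weight $\lambda=(\lambda_1,\lambda_2,\dots)$ is {\it attained}
if some $\chi$-form has a nonzero contraction with the tensor product of
$\lambda_j$ volume elements of $E_j$, over all $j$. The variables then fall
into groups, one for each volume element. Attained weights form a semigroup.

We use a theorem of Luna and Kempf, see \cite{Lu} and
\cite[Corollary 4.5]{Ke}. {\it Let a complex reductive group $G$ act
linearly, and let a vector $p$ be fixed by a reductive subgroup $H$. If $0$
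lies in the closure of $Gp$, then it lies in the closure of the orbit of $p$
under the centralizer of $H$.}

\begin{stat}{1.2. Lemma}
A nonzero weight with $\lambda_1\ge\lambda_2\ge\cdots$ is attained.
\end{stat}

\begin{proof}
Let $E_*$ be $\fg_{-1}$ for $\fvect$, $Y$ for $\fk$, and $\fg_0$ otherwise.
For $z,z'\in\fg_0$ let $\kappa(z,z')$ be the trace of $\ad z\ad z'$ on
$E_*$. This form is nondegenerate. Suppose that a $\chi$-form is skew in
$\dim E_*$ variables $w_i\in E_*$. Substituting $[z,[z',w_i]]$ for $w_i$ and
summing over $i$ multiplies it by $\kappa(z,z')$. This is Razmyslov's trace
identity. So once there is a group for $E_*$, we may multiply by any
multilinear polynomial in values of $\kappa$. Two such polynomials are
needed.

The Gram determinant $\det\kappa(z_i,z_j')$ adds two groups for $\fg_0$.

The tensor $\kappa([w,z],[w',z'])$, with $w,w'\in\fg_{-1}$ and $z,z'\in Z$,
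is nonzero. It is fixed by the semisimple group with Lie algebra
$[\fg_0,\fg_0]$, whose centralizer in $SL(\fg_{-1})\times SL(Z)$ is finite.
By the Luna--Kempf theorem, some invariant of this product of positive
degree does not vanish on it. So a power of the tensor has a nonzero
contraction with volume elements. For some $b>0$, this adds $b\dim Z$ groups
for $\fg_{-1}$ and $b\dim\fg_{-1}$ groups for $Z$.

For $\fvect$, the form $\chi([w,y])$ pairs $\fg_{-1}$ with $Y$
nondegenerately. Its determinant gives $(1,0,1)$. Hence $(2,2,2)$ is
attained.

For $\fk(2k+1)$ and $0\ne w\in\fg_{-2}$, the form $\chi([[w,y],y'])$ on $Y$
is skew and nondegenerate. Its Pfaffian gives $(k,0,0,1,0)$. Hence
$\alpha\,(k,1,1,1,2k/\dim Z)$ is attained for a suitable $\alpha>0$.

For $\fsvect$ and $\fh$ the algebra $\fg_0$ is simple, say of dimension $r$.
So the functionals $\chi\circ u$, $u\in U(\fg_0)$, span its dual. There are
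therefore words $u_1,\dots,u_r$ in disjoint sets of variables $y_s\in\fg_0$
such that
\[
 \det\chi(u_iz_j)=\det(z_1,\dots,z_r)\,F(y),\qquad F\ne0 .
\]
Up to a constant factor, $F$ is real on the compact form. Multiply two
copies of this $\chi$-form, in variables $(z,y)$ and $(z',y')$. For each $s$
multiply also by $\prod_{i=2}^r\kappa(w_i,w_i')$, with new variables, and
form the groups $(y_s,w_2,\dots,w_r)$ and $(y_s',w_2',\dots,w_r')$. The
contraction is a nonzero multiple of $\sum F(e_{i_1},e_{i_2},\dots)^2$, where
$(e_i)$ is an orthonormal basis of the compact form. This sum is not zero.
So a positive multiple of $(0,1,0)$ is attained, and hence so is a positive
multiple of $(1,1,m/\dim Z)$.
\end{proof}

\begin{stat}{1.3. Proposition}
There are $l$ and a multilinear associative polynomial $c$ with the
following properties.
\begin{itemize}
\item[a)] For all $y=(y_1,\dots,y_N)\in\fg^N$, the element $c(y)$ acts
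$\cO$-linearly on every equivariant module whose fiber is killed by $\fg_+$.
\item[b)] It acts on $M_l$ as multiplication by a function $\gamma(y)$. This
function is nonconstant for some $y\in\bar L^N$.
\end{itemize}
\end{stat}

\begin{proof}
Let $\lambda$ be as in Lemma 1.2, attained by a single product $\mu$, which
we restrict to $E=\bigoplus E_j$. Let $\omega'$ be the corresponding product
of volume elements. Let $\omega$ be the product of
$\lambda_j-\lambda_{j+1}$ volume elements of $E_1\oplus\dots\oplus E_j$,
over all $j$. The group $G'=\prod GL(E_j)$ multiplies $\omega$ and $\omega'$
by the same character.

Let $H$ be the conformal symplectic group in the contact case, and the
grading torus otherwise. It fixes $\mu$, and its centralizer in $GL(E)$ lies
in $G'$. Since $\langle\mu,\omega'\rangle\ne0$, the group $H$ fixes
$\omega'$, and hence $\omega$.

Define $\omega^*$ as we did $\omega$, but with the spaces $E_j^*$. The linear
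function $\mu_1\otimes\omega_1\mapsto
\langle\mu_1,\omega'\rangle\langle\omega^*,\omega_1\rangle$ is
$G'$-invariant and does not vanish at $\mu\otimes\omega$. By the Luna--Kempf
theorem, some $GL(E)$-invariant of positive degree $s$ does not vanish there
either. By the first fundamental theorem of invariant theory, some complete
contraction of $\mu^{\otimes s}$ with $\omega^{\otimes s}$ is nonzero.

Write $\mu^{\otimes s}=\chi(\ell_1)\cdots\chi(\ell_p)$. The contraction
divides the variables into groups, each attached to a space
$E_1\oplus\dots\oplus E_j$. Let $c$ be the alternation of
$\ell_1\cdots\ell_p$ in these groups, and let $e$ be the substitution of
homogeneous bases of these spaces. The symbol of $c(e)$ in $S^p(\fg)$ does
not vanish at $\chi$. In particular $c(e)$ has degree $0$. Each of the bases
has the least total degree among independent homogeneous systems of its
size. So $c(y)$ has no components of negative degree, for any $y$.

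By the PBW theorem, $c(y)$ is therefore congruent to an element of
$U(\fg_0)$ modulo $\fg_+U(\fg)$. For a module as in a), the value of $c(y)v$
at the origin thus depends only on that of $v$. The elements
$c(y)(fv)-fc(y)v$ vanish at the origin and span a stable subspace, so they
are zero by 0.4. This proves a).

For $\fvect$ and $\fk$ the module $M_l$ has rank one. For $\fsvect$ and
$\fh$, the component of degree $0$ of $c(y)$ is a multiple of $c(e)$, which
commutes with $\fg_0$. So the traceless part of $c(y)$ on $M_l$ vanishes at
the origin, and hence everywhere. This defines $\gamma$.

The number $\gamma(e)(0)$ is a polynomial in $l$. Its coefficient of $l^p$ is
the value of the symbol of $c(e)$ at $\chi$. Choose $l$ with
$\gamma(e)\ne0$. If $\gamma$ were constant-valued on $\bar L^N$, it would be
a nonzero continuous invariant multilinear form on $\fg$. Its kernel in the
first argument would be a proper open ideal, which is impossible.
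\end{proof}

\section*{\S 2. Recurrent sequences}

\ssec{2.1} We regard a sequence $(v_s)_{s\ge0}$ in a free $\cO$-module as
the linear map $\phi$ on $\Cee[t]$ with $\phi(t^s)=v_s$. It is {\it
recurrent} if its $\Kee$-linear extension vanishes on a nonzero ideal of
$\Kee[t]$. There is then a unique finite expansion
\[
 \phi(f)=\sum_{a\in\Kee}\ \sum_{k\ge0}f^{(k)}(a)\,v_{a,k}.
\]
The $a$ that occur are the {\it roots} of $\phi$. Applying a differential
operator creates no new roots, and raises multiplicities by at most its
order.

A recurrent sequence is {\it trivial} if all its roots are in $\Cee$. This
happens exactly when its terms span a finite-dimensional space over $\Cee$.
Indeed, in the latter case the Wronskian criterion shows that its
coordinates in a basis are recurrent. Being complex sequences, they are then
recurrent over $\Cee$.

\begin{stat}{2.2. Lemma}
Let a differential operator $C$ on a free $\cO$-module preserve a filtration
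by direct summands and act $\cO$-linearly on its quotients. Then all the
sequences $(C^sv)$ satisfy a common recurrence.
\end{stat}

\begin{proof}
Split off the smallest nonzero term of the filtration. By induction the
complementary components satisfy a common recurrence. The remaining
components satisfy $v'_{s+1}=C'v'_s+w_s$, where $C'$ is $\cO$-linear and all
the $(w_s)$ satisfy a common recurrence. Apply that recurrence, and then the
Cayley--Hamilton theorem for $C'$.
\end{proof}

\begin{stat}{2.3. Lemma}
If $L$ contains a nontrivial recurrent sequence, then it contains a nonzero
one with a single root $a$, and $a\in\cO\setminus\Cee$.
\end{stat}

\begin{proof}
Replacing $\phi$ by $\phi(q\,\cdot)$ with $q\in\Cee[t]$, we remove the
constant roots. Let $a_1,\dots,a_p$ be the others, and $\phi_i$ the
component at $a_i$. By Lemma 0.6 there are $u_i\in U(L)$ such that
\[
 \Phi(w_1,\dots,w_p)=[u_pw_p,[\dots,[u_2w_2,w_1]\dots]]
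\]
is nonzero on $\phi_1\otimes\dots\otimes\phi_p$. The map
$\Psi=\Phi\circ\phi^{\otimes p}:\Cee[t_1,\dots,t_p]\to L$ is a sum of
distributions supported at the points $(a_{i_1},\dots,a_{i_p})$. The one at
$(a_1,\dots,a_p)$ is nonzero.

Multiplying by a high power of $\prod_{i<j}(t_i-t_j)$ leaves only the
permutations of this point, and does not kill the point itself. Choose a
multiple $g$ of that power with $\Psi(g)\ne0$. Choose a symmetric polynomial
$\sigma$ such that $a=\sigma(a_1,\dots,a_p)$ is not constant. The sequence
$f\mapsto\Psi(g\,f(\sigma))$ is nonzero and has the single root $a$.

Its minimal recurrence is defined over the fraction field of $\cO$, so $a$
lies in that field. The $\cO$-span of its shifts is finitely generated, since
a solution of the recurrence is determined by its first few terms. So $a$ is
integral over $\cO$, and $a\in\cO$.
\end{proof}

\begin{stat}{2.4. Proposition}
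The algebra $\bar L$ contains a nontrivial recurrent sequence.
\end{stat}

\begin{proof}
Take $C=c(y)\in U(\bar L)$ with $\gamma=\gamma(y)$ nonconstant. Let $M_l$ be
a summand of $\cT'^{\otimes p}$, and choose $e\in\bar L^{\otimes p}$ with
nonzero image in $M_l$. For $v_1,\dots,v_p\in\bar L$ put
\[
 \Phi_v(w_1\otimes\dots\otimes w_p)
 =[[w_1,v_1],[[w_2,v_2],\dots,[w_p,v_p]]\dots].
\]
This map factors $\cO$-linearly through the $p$-th tensor power of the module
of $p$-jets of $\cT$. That module has an equivariant filtration whose
quotients are as in 1.3 a). By Lemma 2.2 the sequences $\Phi_v(C^se)$ in
$\bar L$ satisfy a common recurrence.

Suppose that they are all trivial. Then there is a nonzero $q\in\Cee[t]$ such
that $q(C)e$ is killed by every $\Phi_v$. By continuity this holds for all
$v_i\in\fg$. Its image in $M_l$ is $q(\gamma)$ times that of $e$, so it is
not zero.

The common kernel of the $\Phi_v$ is a $\fg$-submodule of $\fg^{\otimes p}$.
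By 0.4 it contains an element whose lowest component
$e_0\in\fg_{-d}^{\otimes p}$ is nonzero. Comparing lowest degrees, we see
that the $p$-fold bracket vanishes on $e_0\cdot(\bigoplus\fg_i)^{\otimes p}$.

Now $\bigoplus\fg_i$ is a quotient of a direct sum of polynomial rings on
which $\fg_{-d}$ acts by partial derivatives. (Use generating functions for
$\fh$ and $\fk$, and $(m-2)$-forms for $\fsvect$.) A nonzero differential
operator with constant coefficients is surjective on polynomials. So $e_0$
acts surjectively and $\fg$ is nilpotent, a contradiction.
\end{proof}

A sequence in $\bar L$ can be lifted to $L$ term by term, but nothing forces
the lifted sequence to be recurrent. The next proposition overcomes this.

\begin{stat}{2.5. Proposition}
The algebra $L$ contains a nontrivial recurrent sequence.
\end{stat}

\begin{proof}
Assume that every recurrent sequence in $L$ is trivial.

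{\it Step 1: the kernel of $\pi$.} Let $\fn$ be the kernel of $\pi$ on
$L_\ev$. It acts $\cO$-linearly on the quotients
\[
 (\xi)^jW/(\xi)^{j+1}W=\Lambda^j\cT_\od^*\otimes(\cT\oplus\cT_\od),
\]
where $\cT_\od$ is the odd part of $W/(\xi)W$. On $\cT$ it acts by zero.

For $w\in U(\fn)$ and $v\in L_\od$, the sequence $(w^sv)$ is recurrent by
Lemma 2.2, and hence trivial. Since $L_\od$ spans $\cT_\od$, the eigenvalues
of $w$ on $\cT_\od$ are constant. So is its trace $\tr w$ there. Put
\[
 \fn_1=\{y\in\fn:\ \tr(yw)=0\text{ for all }w\in U(\fn)\}.
\]
This is an ideal of $L_\ev$. It contains the elements of $\fn$ whose matrix
on $\cT_\od$ vanishes at the origin, so $\dim\fn/\fn_1<\infty$. It generates
an associative algebra of traceless matrices on $\cT_\od$. So it acts
nilpotently on $\cT_\od$, and hence on $W$.

Let $X=(\ad\fn_1)^kL$ be the last nonzero term of the descending series. Then
$X$ is $L_\ev$-stable and $[\fn_1,X]=0$. By Lemma 0.7, $\dim X=\infty$.

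The ideal $I=\{z\in L_\ev:[z,\fn]\subset\fn_1\}$ has finite codimension in
$L_\ev$. So the closure of $\pi(I)$ contains $\fg$.

{\it Step 2: locality.} Apply Proposition 2.4 and Lemma 2.3 to $\bar L$. Lift
the resulting sequence, with nonconstant root $a$, to a linear map
$\phi:\Cee[t]\to L_\ev$. By Lemma 0.6 for $\bar L$, there are $u\in U(L_\ev)$
and $z\in I$ such that
\[
 \psi(f\otimes g)=[z,[u\phi(f),\phi(g)]]
\]
has $\pi\psi\ne0$. The map $\pi[u\phi,\phi]$ is a distribution on
$\Cee[t_1,t_2]$ supported at $(a,a)$. So it vanishes on an ideal
$((t_1-t_2)^N)$, and $\psi$ maps this ideal to $\fn_1$. For $v\in X$, the map
$[\psi(\cdot),v]$ therefore vanishes on it.

Let $\mathcal H=\Hom_\Cee(\Cee[t],\Kee)$. This is a $\Kee[t]$-module, and its
torsion submodule $\mathcal H_0$ consists of the recurrent sequences. The
bracket is bidifferential, so each coordinate of $[\psi(\cdot),v]$ lies in
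$\mathcal H\otimes_\Kee\mathcal H$. It is killed by $(t_1-t_2)^N$.

Every finitely generated submodule of $\mathcal H/\mathcal H_0$ is free.
Looking at the top degree in $t_1$, we see that $t_1-t_2$ is injective on
$(\mathcal H/\mathcal H_0)\otimes\mathcal H$. So the coordinates lie in
$\mathcal H_0\otimes\mathcal H$. Thus $f\mapsto[\psi(f\otimes g),v]$ is a
recurrent sequence in $L$. By our assumption it has finite-dimensional image.

{\it Step 3.} Since $\cD$ is noetherian, finitely many $v_j\in X$ have the
same centralizer as $X$ in $W_\ev$. Fix $g$ such that
$f\mapsto\pi\psi(f\otimes g)$ is nonzero. This sequence has the root $a$, so
its image is infinite-dimensional. Hence there is an $f$ such that
$\psi(f\otimes g)$ commutes with all the $v_j$ and has nonzero image under
$\pi$.

The centralizer of $X$ in $L_\ev$ is thus an ideal with nonzero image under
$\pi$. So it contains fields $y_1,\dots,y_m$ whose images form a frame at the
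origin. A vector field that commutes with all the $y_i$ is determined by its
restriction to $x=0$. Therefore $\dim X<\infty$, a contradiction.
\end{proof}

\section*{\S 3. How to find generating functions}

\ssec{3.1} Call a subalgebra $R\subset\cO$ {\it generating} if there is a
nonzero operator $R\to W$ with values in $L$. By 2.5 and 2.3, $\Cee[a]$ is
generating for some nonconstant $a$. The following rules enlarge the supply.

a) {\it If some $\rho:R\to\cO$ admits a nonzero operator $D$ with values in
$L$, then $\rho(R)$ is generating.} Take the largest $k$ for which
$D(b)\ne0$ for some $b\in(\ker\rho)^k$. Then $D(b\,\cdot)$ factors through
$\rho(R)$.

b) {\it A subalgebra of a generating algebra is generating.} Restrict
$D(b\,\cdot)$, where $D(b)\ne0$.

c) {\it Two generating algebras generate a generating algebra.} By Lemma 0.6,
some $[uD,D']$ is a nonzero operator on their tensor product. Now use a).

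d) {\it If $R$ is generating and a subalgebra $B$ satisfies $hB\subset R$ with
$h\ne0$, then $B$ is generating.} We may multiply $h$ by a nonzero element of
$R$ so that $D(h)\ne0$, since an operator that vanishes on a nonzero ideal of
$R$ is zero. Extend $D$ to $R[h^{-1}]\supset B$ and take $D(h\,\cdot)$.

\begin{stat}{3.2. Lemma}
If $\Cee[a]$ is generating and $a$ is not constant, then the functions
$\pi(y)a$, $y\in L_\ev$, generate a generating algebra.
\end{stat}

\begin{proof}
Let $\phi(f)=\sum f^{(k)}(a)v_k$ be a nonzero sequence in $L$. By Lemma 0.6,
some $[u\phi,\phi]$ is nonzero on a polynomial $(t_1-t_2)^Ng(t_2)$. Put
$\phi_1=u\phi$ and $\phi_2=\phi(g\,\cdot)$. Consider the formal series
\[
 \Psi(y,\lambda)=
 \big[\,e^{\ad y/\lambda}\phi_1(e^{\lambda t}),\ \phi_2(e^{-\lambda t})\,\big],
 \qquad y\in L_\ev .
\]
Its part of any given degree in $y$ is a Laurent series in $\lambda$ with
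coefficients in $L$, and $\Psi(0,\lambda)\ne0$.

We have $\phi_1(e^{\lambda t})=e^{\lambda a}w_1(\lambda)$ and
$\phi_2(e^{-\lambda t})=e^{-\lambda a}w_2(\lambda)$ with polynomials $w_i$.
Moreover,
\[
 e^{\ad y/\lambda}(e^{\lambda a}w_1)
 =e^{\lambda a}\,e^{y(a)}
 \exp\Big(\sum_{s\ge2}\frac{y^s(a)}{s!\,\lambda^{s-1}}\Big)\,
 e^{\ad y/\lambda}w_1 .
\]
The function $y(a)-\pi(y)a$ lies in $(\xi)$, so its exponential is polynomial
in $y$. In the bracket the factors $e^{\pm\lambda a}$ cancel, and we get
\[
 \Psi(y,\lambda)=e^{\pi(y)a}\sum_{j\ge j_0}\lambda^{-j}q_j(y),
\]
where each $q_j:L_\ev\to W$ is a polynomial map of finite degree.

Choose $j$ with $q_j\ne0$. Define a linear map $D$ from the symmetric algebra
of $L_\ev$ to $L$ by $D(e^y)=e^{\pi(y)a}q_j(y)$. Let $\rho(y)=\pi(y)a$. For
$z\in L_\ev$, the operation $D\mapsto D(z\,\cdot)-\rho(z)D$ replaces $q_j$ by
its derivative in the direction $z$. So $D$ is an operator, and 3.1 a)
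applies.
\end{proof}

\begin{stat}{3.3. Lemma}
There is an $L_\ev$-stable generating algebra $B\ne\Cee$.
\end{stat}

\begin{proof}
Let $B$ be generated by the values of $\gamma$ on $\bar L$. It is stable,
because $\pi(L)$ normalizes $\bar L$ and acts on $M_l$. Let $M_l$ be cut out
from $\cT^{\otimes p}$ by a symmetrizer, and let $X$ be the intersection of
$M_l$ with the image of $\bar L^{\otimes p}$. Then $X$ is a nonzero
$\bar L$-submodule. By Proposition 1.3 it is a $B$-module.

By Lemma 3.2 and 3.1 b), c), the algebra $\Cee[b]$ is generating for every
$b\in U(L_\ev)a$. By 0.4 we can choose coordinates $a_1,\dots,a_m$ among these
$b$. The functions $\pi(y)a_j$ then generate a generating algebra $R$. It
contains the components, in these coordinates, of all tensors in $X$. If $h$
is a nonzero such component, then $hB\subset R$. Now use 3.1 d).
\end{proof}

An operator on $B$ may involve derivations of $B$ that are not combinations
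of the $\partial_i$. It remains to remove them.

\begin{stat}{3.4. Theorem}
For every dense subalgebra $L$ of $S$ there are an $L_\ev$-stable subalgebra
$B\ne\Cee$ of $\cO$ and a nonzero differential operator $\delta:\cO\to W$
such that $\delta(B)\subset L$.
\end{stat}

\begin{proof}
Take $B$ from Lemma 3.3, with an operator $D$. By 0.4 we may assume that
$x_i\in B$. Choose $y_i\in L_\ev$ such that $\Delta=\det(\pi(y_i)x_j)$ is
invertible in $\cO$. Then $B'=B[\Delta^{-1}]$ is stable under the
$\partial_i$, and $D$ extends to $B'$.

Put $C=B'/(x_1,\dots,x_m)$, and let $\mathfrak m\subset C$ be the kernel of
evaluation at the origin. Taylor's formula identifies the $(x)$-adic
completion of $B'$ with $C[[x]]$. The inclusion $B'\subset\cO$ becomes
reduction modulo $\mathfrak m$. The operator $D$ is $(x)$-adically continuous,
so it extends to $C[[x]]$.

For $c\in C$, the map $D_c(f)=D(cf)$ is a differential operator on $\cO$. It
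is zero if $c$ lies in a high power of $\mathfrak m$. Let $k$ be largest such
that $D_c\ne0$ for some $c\in\mathfrak m^k$. If $k=0$, take $\delta=D_1$.

Otherwise, polarization gives $c\in\mathfrak m$ with $D_{c^k}\ne0$. By Lemma
0.6, choose $u$ with $[uD_{c^k},D_{c^k}]\ne0$. The operator $\Phi=[uD,D]$ on
$B'\otimes B'$ extends continuously to $(C\otimes C)[[x,x']]$. It vanishes on
the series with coefficients in $\mathfrak m^{k+1}\otimes C$ or in
$C\otimes\mathfrak m^{k+1}$. It also vanishes on a power $(x-x')^N$ of the
ideal generated by the $x_i-x_i'$.

For $b_0\in B'$ put
\[
 \tau=b_0\otimes1-\sum_{|\alpha|<N}\frac1{\alpha!}
 (x\otimes1-1\otimes x)^\alpha\,(1\otimes\partial^\alpha b_0).
\]
If $b_0=\sum c_\alpha x^\alpha$ in $C[[x]]$, then
\[
 \tau\equiv\sum(c_\alpha\otimes1-1\otimes c_\alpha)x^\alpha\pmod{(x-x')^N}.
\]
These coefficients lie in $\mathfrak m\otimes1+1\otimes\mathfrak m$. Hence
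$\Phi(\tau^{2k}\,\cdot)$ vanishes on the series with coefficients in
$\mathfrak m\otimes C$.

As $b_0$ tends to $c$, the element $\tau$ tends to $c\otimes1-1\otimes c$,
and for $f,g\in\cO$
\[
 \Phi\big((c\otimes1-1\otimes c)^{2k}(f\otimes g)\big)
 =(-1)^k\binom{2k}k[uD_{c^k}f,D_{c^k}g].
\]
So we can choose $b_0$ with $\Phi(\tau^{2k}\,\cdot)\ne0$. Multiply
$\tau^{2k}$ by a power of $\Delta\otimes\Delta$ to get
$\tau'\in B\otimes B$. The operator $\Phi(\tau'\,\cdot)$ is nonzero on
$B'\otimes B'$, and therefore on $B\otimes B$.

For a suitable $b_1\in B$, the operator $b\mapsto\Phi(\tau'(b\otimes b_1))$
is thus nonzero and maps $B$ to $L$. It vanishes on $\mathfrak m[[x]]$, so it
is the restriction of a differential operator on $\cO$.
\end{proof}

\section*{\S 4. The structure of simple subalgebras}

In the next two lemmas $\fa$ is a dense subalgebra of $S_\ev$, and
$B\ne\Cee$ is an $\fa$-stable and $\fa$-simple subalgebra of $\cO$.

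\begin{stat}{4.1. Lemma}
Let $M$ be an equivariant $\cO$-module. Let $X\subset M$ and
$\cP\subset M^*$ be stable subspaces that span these modules, with
$\cP(X)\subset B$. Then there are finitely many $w_j\in X$ such that every
$w\in M$ with $\cP(w)\subset B$ lies in $\sum Bw_j$. Moreover, $BX$ is
projective and $\cO\otimes_BBX=M$.
\end{stat}

\begin{proof}
Let $r$ be the rank of $M$. The determinants $\det P_i(w_j)$ of size $r$,
with $P_i\in\cP$ and $w_j\in X$, generate a nonzero stable ideal of $B$. So
$1$ is a combination of finitely many of them. By Cramer's rule, each of them
multiplies $w$ into the $B$-span of the corresponding $w_j$. Thus $BX$ is an
equivariant $B$-module, and the same rule shows that its rank is $r$. The
surjection $\cO\otimes_BBX\to M$ is therefore bijective.
\end{proof}

In particular, if $\fa=L_\ev$, then $\Theta=B\pi(L)$ is projective of rank
$m$ and consists of all elements of $\fvect(m)$ that preserve $B$. For this
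take for $\cP$ the differentials of the elements of $B$.

\begin{stat}{4.2. Lemma}
Let $G\supset\fa$ be a dense subalgebra of $S$ whose even part preserves $B$.
Let $J\subset G$ be a dense $\fa$-stable subspace, and let
$\delta_1,\dots,\delta_p:\cO\to W$ be differential operators. Then there are
finitely many $y_j\in J$ with the following property. For each $y\in G$ there
are $b_j\in B$ such that
\[
 \pi(y)=\sum_jb_j\pi(y_j),\qquad
 [y,\delta_i(f)]=\sum_j[y_j,\delta_i(b_jf)]\quad(f\in\cO).
\]
\end{stat}

\begin{proof}
Write $[y,\delta_i(f)]=\sum_\alpha\partial^\alpha(Q_{i\alpha}(y)f)$, where
the $Q_{i\alpha}$ are differential operators. It suffices to arrange that
$Q(y)=\sum b_jQ(y_j)$ for all $Q:W\to\cO$ of order at most a given $k$.

Here we measure the order over $\cA$, which acts on $\cO$ through
$f\mapsto\bar f$. Let $\cN_k$ be the module of operators of order $\le k$,
modulo those that vanish on $S$. It is an equivariant $\cO$-module. The image
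of $S$ spans $\cN_k^*$, since it spans a direct summand with zero annihilator.
So the fiber of $\cN_k$ embeds in the continuous dual $S^*$.

Let $\cP$ be spanned by the operators $v\mapsto\pi(uv)b$, where $u\in U(G)$
and $b\in B$. They map $G$ to $B$. The common zeros in $S$ of their values at
the origin form a proper closed ideal. So these values span $S^*$.

For large $k'$, the $\cO$-span $\cN$ of $\cP\cap\cN_{k'}$ is thus an
equivariant submodule whose fiber contains that of $\cN_k$. By 0.4,
$\cN\supset\cN_k$. Now apply Lemma 4.1 to $\cN^*$ and the image of $J$.
\end{proof}

Let $\Lambda_L\subset U(L)$ be spanned by the skew-symmetrized products of odd
elements of $L$, including $1$. By the PBW theorem $U(L)=U(L_\ev)\Lambda_L$.

\begin{stat}{4.3. Lemma}
Every element of $\Lambda_L$ acts on $W$ as a differential operator of order
at most $2n$.
\end{stat}

\begin{proof}
Let $\mathfrak M$ be the maximal ideal of $\cA$. By skew symmetry, $\Lambda_L$
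is spanned by skew-symmetrized products in which at most $n$ factors lie
outside $S_0$. So it maps $\mathfrak M^{j+n}W$ to $\mathfrak M^jW$.

Hence the $(2n+1)$-fold commutators of its elements with functions from $\cA$
map $W$ to $\mathfrak M^{n+1}W$. Their images span an $L_\ev$-stable subspace.
The leading terms of this subspace in the modules $(\xi)^jW/(\xi)^{j+1}W$
vanish at the origin, because $j\le n$. By 0.4 the subspace is zero.
\end{proof}

Together with Lemma 0.2, the next theorem describes all infinite-dimensional
simple Lie superalgebras of vector fields.

\begin{stat}{4.4. Theorem}
Let $S$ be an infinite-dimensional simple linearly compact Lie superalgebra,
realized as in {\rm 0.3}.
\begin{itemize}
\item[a)] Let $L$ be a simple dense subalgebra of $S$. Then there are an
$L_\ev$-stable and $L_\ev$-simple subalgebra $B\ne\Cee$ of $\cO$ and
differential operators $\delta_1,\dots,\delta_p:\cO\to S$ such that
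\[
 L=\delta_1(B)+\dots+\delta_p(B).
\]
The algebra $B$ is determined by $L\subset S$.
\item[b)] This $L$ is the smallest nonzero ideal of every subalgebra $G$,
$L\subset G\subset S$, whose even part preserves $B$.
\item[c)] Conversely, let $G=\delta_1(B)+\dots+\delta_p(B)$ be a dense
subalgebra of $S$, where $B\ne\Cee$ is $G_\ev$-stable and $G_\ev$-simple. Then
$[G,G]$ is simple and is the smallest nonzero ideal of $G$.
\end{itemize}
\end{stat}

\begin{proof}
a) Take $B$ and $\delta$ from Theorem 3.4.

{\it The algebra $B$ is simple.} Let $I\ne0$ be a stable ideal of $B$, and let
$k$ exceed the order of $\delta$ by more than $2n$. For $\omega\in\Lambda_L$
and $b'\in B$, the differential operator $b\mapsto\pi(\omega\delta(b))b'$
preserves $B$. Its order is less than $k$, by Lemma 4.3. So it maps $I^k$ to
$I$.

The set of $v\in L$ with $\pi(v)B\subset I$ is $L_\ev$-stable and contains
$\Lambda_L\delta(I^k)$. Hence it contains the nonzero ideal
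$U(L)\delta(I^k)=L$. Thus every nonzero stable ideal contains $\pi(L)B$.

Fix a nonzero $f\in\pi(L)B$, and let $I$ be the stable ideal it generates. We
must show that $I=B$; compare \cite{P}. Since $f\in I^2$, there is a relation
\[
 f=\sum b\,(uf)(u'f),\qquad b\in B .
\]
Here $u,u'$ are words in a finite subset of $L_\ev$, of total length at most
some $w\ge1$.

Let $I'$ be the ideal generated by the $uf$, where $u$ runs over the words of
length $\le2w$ in that subset. Substitute the differentiated relation three
times. Each generator of $I'$ becomes a $B$-linear combination of products of
four factors $u_if$, of total length at most $5w$. At least two of the factors
lie in $I'$. So $I'$ is a nonzero, finitely generated, idempotent ideal of a
domain. Therefore $I'=B$.

{\it Finitely many operators suffice.} Consider all differential operators
that map $B$ to $L$. Their values on $B$ span a nonzero ideal, which must be
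$L$. Since $\cD$ is right noetherian, finitely many of them satisfy
$\sum\delta_i(\cO)\supset L$. Then $X=\sum\delta_i(B)$ is dense in $S$. Adding
a few more operators, we may assume that $B\pi(X)=\Theta$.

Let $J$ be the subalgebra generated by $X$. Then $B$ is $J_\ev$-simple. Lemma
4.2, with $\fa=J_\ev$, gives $[L,X]\subset\sum_j[y_j,X]\subset J$. So $J$ is an
ideal, $J=L$, and
\[
 L=[L,L]=[L,X]=\sum_{i,j}[y_j,\delta_i(B)].\eqno{(4.1)}
\]
This has the required form. The operators take values in $S$ because $B$ is
dense in $\cO$.

{\it Uniqueness.} Let $B'$ be a second such algebra. Some operator
$Q(b)=\pi(\delta_i(b))b'$ with $b'\in B'$ is nonzero, and it maps $B$ to $B'$.
Let $k$ be its order, and choose $a\in B$ such that its principal symbol
$\sigma$ does not vanish on $da$. Then
\[
 \sum_{j=0}^{2k}(-1)^j\binom{2k}jQ(a^jb)\,Q(a^{2k-j})
 =(-1)^k(2k)!\,\sigma(da)^2\,b .
\]
So $\{h\in B':hB\subset B'\}$ is a nonzero stable ideal of $B'$. Hence
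$B\subset B'$, and equality follows by symmetry.

b) Lemma 4.2, with $J=L$ and $\fa=L_\ev$, gives $[G,L]\subset L$. A nonzero
ideal of $G$ does not centralize the dense subalgebra $L$. So it meets $L$,
and then contains it.

c) A nonzero ideal $J$ of $G$ is dense. Lemma 4.2 gives
$[G,G]=\sum_{i,j}[y_j,\delta_i(B)]\subset J$. So $L=[G,G]$ is the smallest
nonzero ideal of $G$. In particular $L=[L,L]$, and $L$ has the same form as
$G$. The lemma also gives $\pi(G)\subset B\pi(L)$, so $B$ is $L_\ev$-simple.
Applying the first step to $L$, we see that $L$ is simple.
\end{proof}

Formula (4.1) shows that the bracket width, in the sense of \cite{DKR}, is
always finite:

\begin{stat}{4.5. Corollary}
Every simple Lie superalgebra $L$ with a proper subalgebra of finite
codimension contains elements $y_1,\dots,y_s$ such that
$L=[y_1,L]+\dots+[y_s,L]$.
\end{stat}

\section*{\S 5. The supermanifold of a simple subalgebra}

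\ssec{5.1} Let $L$ be simple and dense in $S$, with $B$ and $\Theta$ as in
\S4. Many realizations of $S$ have the same even isotropy subalgebra $\fp$,
and we have to pick one canonically. Among the open subalgebras with even part
$\fp$, take those of least codimension, and let $S^c$ be their intersection.
(Compare the canonical subalgebra of \cite{CK}.) Let $(m|n^c)$ be its
codimension.

Let $\cT^c$ be the equivariant module with fiber $S_\od/S^c_\od$. There is a
natural map $S_\od\to\cT^c$. Let $V\subset\cT^c$ be the $B$-span of the image
of $L_\od$.

If $M$ is an equivariant $B$-module for $L_\ev$, the operators $\sum b_iy_i$
on $M$ with $b_i\in B$, $y_i\in L_\ev$ and $\sum b_i\pi(y_i)=0$ are $B$-linear.
They form the {\it linear isotropy algebra} of $M$. Since
$B\otimes L_\ev\to\Theta$ splits, its $\cO$-span is the equivariant module
whose fiber is the image of $\fp$ in the endomorphisms of the fiber of $M$.

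\begin{stat}{5.2. Lemma}
The $B$-module $V$ is projective of rank $n^c$, and $\cO\otimes_BV=\cT^c$.
\end{stat}

\begin{proof}
Put $\fq=\{v\in S_\od:[v,S_\od]\subset\fp\}$. This is an open $\fp$-submodule.
Let $M$ be the equivariant module with fiber $S_\od/\fq$. The map
$(v,w)\mapsto\pi[v,w]$ induces a nondegenerate $\cO$-bilinear form on $M$ with
values in $\cT$. Apply Lemma 4.1 to the functionals $v\mapsto\pi([v,w])b$, with
$w\in L_\od$ and $b\in B$. It shows that the $B$-span $M_B$ of $L_\od$ in $M$
is an equivariant $B$-module with $\cO\otimes_BM_B=M$.

Adding $\fq$ to a subalgebra with even part $\fp$ gives another such
subalgebra. So $S^c_\od/\fq$ is the intersection of the $\fp$-stable isotropic
subspaces of $S_\od/\fq$ of largest dimension. Let $Z\subset M$ be the
submodule with this fiber.

By 0.4, the form and the linear isotropy algebra become constant in a suitable
basis of $M$. So $\Kee\otimes Z$ is the intersection of the stable isotropic
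subspaces of $\Kee\otimes M$ of largest dimension. The form and the linear
isotropy algebra are defined on $M_B$. Hence $\Kee\otimes Z$ is invariant under
all automorphisms of $\Kee$ over the fraction field of $B$, and is defined over
that field.

So the equivariant $B$-module $V=M_B/(M_B\cap Z)$ has the same rank as
$\cT^c=M/Z$. It spans $\cT^c$, and the lemma follows.
\end{proof}

We now realize $S$ with isotropy subalgebra $S^c$. Then $S$ acts on
$\cA^c=\cO\otimes\Lambda(\xi_1,\dots,\xi_{n^c})$, with the same map $\pi$ as
before.

\begin{stat}{5.3. Theorem}
There is a dense $L$-stable subalgebra $A\subset\cA^c$ with the following
properties.
\begin{itemize}
\item[a)] Its associated graded algebra for the $(\xi)$-adic filtration is the
Grassmann algebra $\Lambda_BV^*$.
\item[b)] It has no $L$-stable ideals other than $0$ and $A$.
\item[c)] The algebra $L$ is the smallest nonzero ideal of
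$\{v\in S:\ v(A)\subset A\}$.
\end{itemize}
\end{stat}

\begin{proof}
Put
\[
 A=\{f\in\cA^c:\ \overline{uf}\in B\text{ for all }u\in U(L)\}.
\]
This is an $L$-stable subalgebra. For $w=\sum b_i\otimes u_i\in B\otimes U(L)$
write $w\cdot f=\sum b_i\overline{u_if}$.

By Lemma 5.2, the surjection $B\otimes L\to\Theta\oplus V$ splits. Write
$B\otimes L=\mathfrak P\oplus\Theta\oplus V$, where $\mathfrak P$ is its
kernel. Embed $\Lambda_BV$ in $B\otimes U(L)$ by skew-symmetrization. By the
PBW theorem, modulo terms of lower degree, every $w$ is a sum of elements of
\[
 \mathfrak P\,U(L),\qquad L_\ev\,(B\otimes U(L)),\qquad\Lambda_BV .
\]
The first space acts by zero. For $y\in L_\ev$ we have
\[
 (yw)\cdot f=\pi(y)(w\cdot f)-\Big(\sum\pi(y)b_i\otimes u_i\Big)\cdot f .
\]
By induction on the degree, $f\in A$ if and only if
$\Lambda_BV\cdot f\subset B$.

The resulting map $\cA^c\to\Hom_B(\Lambda_BV,\cO)$ is triangular with respect
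to the powers of $(\xi)$. On $(\xi)^j/(\xi)^{j+1}$ it is, up to a nonzero
constant, the duality between $\Lambda^j(\cT^c)^*$ and $\Lambda^j\cT^c$. So it
is bijective, and it identifies $A$ with $\Hom_B(\Lambda_BV,B)$. This proves
a) and the density of $A$.

By transitivity, a nonzero stable ideal of $A$ has nonzero image in $B$. That
image is all of $B$, so the ideal contains $1$ plus a nilpotent element. This
proves b).

Finally, an even field that preserves $A$ preserves its image $B$. So c)
follows from Theorem 4.4 b).
\end{proof}

\section*{\S 6. The forms of $\fcvect(0|3)_*$, $E(4,4)$ and $E(5,10)$}

\ssec{6.1} A {\it base of dimension} $m$ is a pair $(B,\Theta)$ of the
following kind. The algebra $B$ is commutative and admits a homomorphism to
$\Cee$. The space $\Theta$ is a Lie algebra of derivations of $B$ and a
finitely generated projective $B$-module of rank $m$. Finally, $B$ is
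$\Theta$-simple. A smooth connected affine variety is an example, and so is a
foliation on it without proper invariant subvarieties.

The determinants $\det y_i(b_j)$ of size $m$ generate a nonzero stable ideal.
So $B$ contains coordinates at the chosen point, and Taylor expansion embeds
$B$ in $\cO$ with $\cO\otimes_B\Theta=\fvect(m)$. We put
$\Omega^j=\Lambda^j\Theta^*$.

Let $E$ be a projective $B$-module, with an isomorphism $\varepsilon$ from
$\Lambda^2E$ or $E^{\otimes2}$ onto $\Lambda^m\Theta$, as in the table at the
end of this section. Let $\mathfrak D(E)$ consist of the maps $D:E\to E$ such
that
\[
 D(bs)=y(b)s+bD(s)\quad\text{for some }y\in\Theta,
\]
and $D$ induces the Lie derivative along $y$ on $\Lambda^m\Theta$. If $E$ has
rank one, then $\mathfrak D(E)=\Theta$.

The table defines a superspace $G$. Its even part acts on its odd part in the
natural way. For odd $\alpha,\beta$ and a connection $\nabla$ on $E$, put
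\[
 [\alpha,\beta](s)=\nabla s\wedge\varepsilon(\alpha\wedge\beta)
 +\nabla\alpha\wedge\varepsilon(\beta,s)+\nabla\beta\wedge\varepsilon(\alpha,s)
 \quad(m=3),\eqno{(6.1)}
\]
\[
 [\alpha,\beta]=\varepsilon(\nabla\alpha\wedge\beta+\alpha\wedge\nabla\beta)
 \quad(m=4),\qquad
 [\alpha,\beta]=\varepsilon(\alpha\wedge\beta)\quad(m=5).\eqno{(6.2)}
\]
We use here $\Omega^m\otimes\Lambda^m\Theta=B$ and
$\Omega^{m-1}\otimes\Lambda^m\Theta=\Theta$. The formulas do not depend on
$\nabla$. For (6.1) this follows from the vanishing of the cyclic sum of
$\varepsilon(s,s')s''$.

Over $\cO$, in a flat frame adapted to $\varepsilon$, these are the brackets of
$E(3,6)$, $E(4,4)$ and $E(5,10)$ given in \cite{K}, \cite{ChK}, up to a constant
factor. Thus $G$ is a subalgebra of the corresponding $S$. The standard
realization of $S$ in $W$ expresses the components of a vector field through
those of the tensors by differential operators.

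\begin{stat}{6.2. Theorem}
Each algebra $G$ in the table has a smallest nonzero ideal, which is simple and
dense in $S$. For $m=3$ and $m=4$ this ideal is $G$ itself. Every simple dense
subalgebra of $E(3,6)$, $E(4,4)$ or $E(5,10)$ is obtained in this way.
\end{stat}

\begin{proof}
For $m=3,4$ put $G^\circ=G$. For $m=5$ put
\[
 G^\circ=\nabla(\Omega^3\otimes E^{\otimes2})\oplus\nabla(\Omega^1\otimes E),
\]
which is an ideal of $G$ by Cartan's formula. In each case $G^\circ$ is dense,
has the form $\sum\delta_i(B)$, and satisfies $B\pi(G^\circ)=\Theta$. (For
$m=3$, a connection splits $\mathfrak D(E)\to\Theta$.) By Theorem 4.4,
$[G^\circ,G^\circ]$ is simple and is the smallest nonzero ideal of $G$.

For $m=3$, the algebra $\fsl(E)$ is perfect, it acts surjectively on $G_\od$,
and $\pi[G_\od,G_\od]=\Theta$. So $G$ is perfect.

For $m=4$, the elements
$[b\alpha,\beta]-[\alpha,b\beta]=2\varepsilon(db\wedge\alpha\wedge\beta)$ span
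$\Theta$. The $B$-linear map $\alpha\mapsto[by,\alpha]-[y,b\alpha]$ has
eigenvalues $-\frac12y(b)$ and $-\frac32y(b)$, and the $y(b)$ generate the unit
ideal. So $G$ is perfect in this case too.

Conversely, let $L$ be simple and dense in $S$, with $B$, $\Theta$ and $V$ as
in \S5. Denote the formal counterparts of $E$ and $\Omega^j$ by hats. Put $j=1$
for $m=3,4$ and $j=2$ for $m=5$.

Here $S^c_\od$ consists of the forms that vanish at the origin. Indeed, for
$m=3,5$ the module $S_\od/\fq$ is irreducible and not isotropic. For $m=4$ its
composition factors have dimensions $4$ and $6$, and the forms vanishing at the
origin give an isotropic submodule of dimension $6$. Hence
$\cT^c=\hat\Omega^j\otimes\hat E$, and $L_\od\subset V$.

Let $\fl$ be the derived algebra of the linear isotropy algebra of
$\Theta\oplus V$. Its fiber is $\fsl(3)\oplus\fsl(2)$, $\fsl(4)$ or $\fsl(5)$.
Let $\fl'$ be the centralizer in $\fl$ of the kernel of its action on $\Theta$.
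The fiber of $\fl'$ is $\fsl(m)$. Put
\[
 E=\Hom_{\fl'}(\Omega^j,V).
\]
All these modules are kernels or images of equivariant maps. By 0.4 they are
projective and commute with extension of scalars to $\cO$. Therefore
$\cO\otimes_BE=\hat E$ and $V=\Omega^j\otimes E$, and $L_\ev$ preserves $E$.

Choose a connection on $E$. Formulas (6.1) and (6.2), together with
$0\ne\pi[L_\od,L_\od]\subset\Theta$, show that the formal isomorphism
$\varepsilon$ is defined over the fraction field of $B$. It is
$L_\ev$-invariant, so the denominators of $\varepsilon$, and those of its
inverse, form nonzero stable ideals. Hence $\varepsilon$ is an isomorphism over
$B$.

For $m=5$ the linear isotropy algebra acts on $E$ by zero. So
$\sum b_i\pi(y_i)\mapsto\sum b_iy_i$ is a connection on $E$, and it is the
restriction of the flat connection of $\hat E$.

We have constructed the data of the table, with $L\subset G$. By Theorem 4.4 b),
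$L$ is the smallest nonzero ideal of $G$.
\end{proof}

\[
\begin{tabular}{|c||c|c|c|}
\hline
$S$ & $\fcvect(0|3)_*$, i.e. $E(3,6)$ & $E(4,4)$ & $E(5,10)$\\
\hline\hline
$m$ & $3$ & $4$ & $5$\\
\hline
$E$ & rank $2$ & rank $1$ & rank $1$, with a flat $\nabla$\\
\hline
$\varepsilon$ & $\Lambda^2E\cong\Lambda^3\Theta$ &
 $E^{\otimes2}\cong\Lambda^4\Theta$ & $E^{\otimes2}\cong\Lambda^5\Theta$\\
\hline
$G_\ev$ & $\mathfrak D(E)$ & $\Theta$ &
 $\{y\in\Theta:\ \nabla_y\in\mathfrak D(E)\}$\\
\hline
$G_\od$ & $\Omega^1\otimes E$ & $\Omega^1\otimes E$ &
 $\{\alpha\in\Omega^2\otimes E:\ \nabla\alpha=0\}$\\
\hline
\end{tabular}
\]

\end{document}
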